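\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor,mdframed,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newenvironment{thm}
{\begin{mdframed}[backgroundcolor=gray!20,hidealllines=true]\begin{theorem}}
{\end{theorem}\end{mdframed}}

\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\Var}{\mathbf{V}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\RV}{\mathbf{RandVert}}
\newcommand{\RE}{\mathbf{RandEdge}}
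\newcommand{\RN}{\mathbf{RandNbr}}
\newcommand{\DEG}{\mathbf{Degree}}
\newcommand{\PAIR}{\mathbf{Pair}}
\newcommand{\ADD}{\mathbf{Additive}}
\newcommand{\FN}{\mathbf{FullNbrHood}}

\title{Simpler Estimation of the Average Degree\\ from Random Edges and Structural Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider the problem of estimating the average degree $d$ of an $n$-vertex graph when both vertices and edges can be sampled uniformly. Beretta, Chakrabarty, and Seshadhri determined its query complexity up to logarithmic factors. For constant accuracy it is $\min(d,\sqrt[3]{n/d})$ with pair queries, and $\min(d,\sqrt[4]{n/d})$ with additive or full neighborhood queries. \smallskip

\noindent
We give a short, self-contained proof of both theorems, including the lower bounds. The algorithm reads a degree threshold off one random edge, runs three estimators side by side, and returns the first answer. One identity between the means of two of the estimators yields both exponents. There is no binning of degrees, no case analysis on the graph, and no guess of $d$. The logarithmic factors also disappear: a $(1+\eps)$-approximation takes $O(\eps^{-2}n^{1/4})$ and $O(\eps^{-2}n^{1/5})$ queries, respectively.
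\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple undirected graph with $n$ vertices and $m$ edges. The number of queries needed to approximate its average degree $d:=2m/n$ depends on how the graph can be accessed. Feige~\cite{Feig06} obtained a factor $2+\eps$ from the degrees of $O(\eps^{-1}\sqrt n)$ random vertices. Goldreich and Ron~\cite{GR08} used neighbor queries to reach a factor $1+\eps$, and Eden, Ron, and Seshadhri~\cite{ERS19} simplified their algorithm. For constant $\eps$, the complexity in that setting is $\Theta(\sqrt{n/d})$. If random edges are also available, the sum estimators of Motwani, Panigrahy, and Xu~\cite{MPX07} and of Beretta and T\v{e}tek~\cite{BT24} (henceforth BT) need only $\Ot(n^{1/3})$ queries.

Beretta, Chakrabarty, and Seshadhri~\cite{BCS25} (henceforth BCS) discovered that adjacency information lowers this exponent, to $1/4$ with pair queries and to $1/5$ with additive queries. Their algorithm guesses $d$, derives a set of heavy vertices from the guess, and tests whether that set induces most of the edges. If it does, the algorithm bins the heavy vertices by degree, finds a dense pair of bins, samples uniformly from each, and combines four estimates about the pair. The binning costs a factor polylogarithmic in $n$. BCS suggest that an algorithm without this loss might also be cleaner.
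\begin{center}
\emph{Can the exponents $1/4$ and $1/5$ be derived directly, without first making the graph nearly regular?}
\end{center}
We show that they can. For pair queries, it suffices to compute the means of a few $[0,1]$-valued random variables. Additive queries need one further variance calculation.

\subsection{Model and formal statements of the results}\label{sec:results}

We work in the models of BCS. The graph has no isolated vertices. The set $V$ is not given, so queries refer to vertices returned by earlier queries.
\begin{itemize}[itemsep=1pt]
\item \emph{Base model.} $\RV()$ gives a uniform vertex, $\RN(x)$ a uniform neighbor of $x$, and $\DEG(x)$ the degree of $x$.
\item \emph{Standard model.} This adds $\PAIR(x,y)$, which reports whether $x$ and $y$ are adjacent.
\item \emph{Advanced model.} This adds to the base model the query $\ADD(S)$, which reports the number of edges inside the set $S\subseteq V$ and is charged as $|S|$ queries. A pair query is the case $|S|=2$.
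\item \emph{Random edges and full neighborhoods.} $\RE()$ gives a uniform edge. $\FN(x)$ gives all neighbors of $x$; it appears only in a lower bound.
\end{itemize}
Every query other than $\ADD$ has unit cost. A $c$-approximation to $d$ is a number in $[d/c,cd]$, and $\eps\in(0,1)$. As in BCS, the accuracy and the query bound of an algorithm hold with probability greater than $0.99$.

\begin{thm}\label{thm:stan}
In the standard model with $\RE$ queries and known $n$:
\begin{enumerate}[label=(\alph*),noitemsep]
\item A $(1+\eps)$-approximation to $d$ can be computed with $O\big(\eps^{-2}\min(d,\sqrt[3]{n/d})\big)$ queries, which is always $O(\eps^{-2}n^{1/4})$.
\item Every constant-factor approximation needs $\Omega\big(\min(d,\sqrt[3]{n/d})\big)$ queries, which is $\Omega(n^{1/4})$ for the worst $d$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:adv}
In the advanced model with $\RE$ queries and known $n$:
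\begin{enumerate}[label=(\alph*),noitemsep]
\item A $(1+\eps)$-approximation to $d$ can be computed with $O\big(\eps^{-2}\min(d,\sqrt[4]{n/d})\big)$ queries, which is always $O(\eps^{-2}n^{1/5})$.
\item Even with $\FN$ queries, every constant-factor approximation needs $\Omega\big(\min(d,\sqrt[4]{n/d})\big)$ queries, which is $\Omega(n^{1/5})$ for the worst $d$.
\end{enumerate}
\end{thm}

\noindent
These are Theorems 1.1 and 1.2 of~\cite{BCS25} with $O$ in place of $\Ot$. For constant $\eps$ the upper and lower bounds now agree up to a constant, which settles the part of Question 1.7 of~\cite{BCS25} that concerns $\log n$. Our algorithm never calls $\RN$. Two more upper bounds of BCS follow by deleting parts of it (Corollary~\ref{cor:restricted}).

\subsection{Main ideas}\label{sec:ideas}

Treat $\eps$ as a constant here. A $[0,1]$-valued random variable with unknown mean $p$ reveals $p$ approximately after $O(1/p)$ samples. So we look for such variables whose means are large and determine $d$. BT give one with mean $1/d$, which accounts for the first term of each minimum. \smallskip

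\noindent
\emph{Two estimators and one identity.} Let $\Delta$ be the smaller endpoint degree of one random edge. Typically, a constant fraction of the edges have an endpoint of degree at most $\Delta$, \emph{and} a constant fraction have both endpoints of degree at least $\Delta$. Both fractions are cheap to estimate, so either class of edges can be used to find $d$.

For the first class, take a uniform vertex $v$ and record $\deg(v)/\Delta$ if this is at most $1$, and zero otherwise. The mean is $p_L=\Theta(d/\Delta)$. For the second class, take two independent vertices with probability proportional to degree, and give each vertex $x$ the weight $\Delta/\deg(x)$ if this is at most $1$, and zero otherwise. Record the product of the weights if the vertices are adjacent. The weights cancel the sampling bias, so the mean is $p_H=\Theta(\Delta^2/(nd))$ however uneven the degrees are. The threshold drops out of
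\[
p_L^2\,p_H=\Theta(d/n).
\]
Hence $\min(1/p_L,1/p_H)=O(\sqrt[3]{n/d})$, and we run both estimators until one finishes. \smallskip

\noindent
\emph{Additive queries.} One additive query of cost $s$ inspects about $s^2$ pairs. This lowers the cost of estimating $p_H$ to $O(1/\sqrt{p_H})$, and the same identity then gives $O(\sqrt[4]{n/d})$. The query cannot handle weights, so we round the weights randomly to $0$ or $1$. Rounding a tiny weight all the way to $1$ would add too much variance, so no weight is raised by more than a factor $s$. In expectation at most one fractional weight remains, and we handle it with pair queries. \smallskip

\noindent
Table~\ref{tab:compare} compares the two proofs. For the lower bounds we keep the instances of BCS, which consist of cliques and a matching, and treat both models with one coupling.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{0.21\textwidth}|p{0.40\textwidth}|p{0.28\textwidth}|}
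\hline
Task & BCS & This paper\\ \hline\hline
Choose a threshold & Quantile of a vertex sample whose size depends on a guess of $d$ & One random edge\\ \hline
Choose an estimator & Case test, repeated for each guess & First to finish\\ \hline
Handle uneven degrees & Bins, search for a dense pair, rejection sampling, two density estimates & The weight $\Delta/\deg(x)$\\ \hline
Analyze pair queries & Variance of a sum of dependent pairs & Independent $[0,1]$ samples\\ \hline
Overhead & $\mathrm{polylog}\,n$ & Constant\\ \hline
\end{tabular}
\caption{\small\em The steps of the upper bound in the two proofs.}\label{tab:compare}
\end{table}

\subsection{Further related work}

\noindent
\emph{Sources of the ingredients.} The plan of trading vertex sampling against counting edges among sampled heavy vertices is due to BCS. They also take a threshold from the degrees of sampled edges, in their algorithm for unknown $n$~\cite[Section 4.1]{BCS25}. Combining uniform and proportional samples across a threshold goes back to~\cite{MPX07,BT24}. Kurant, Butts, and Markopoulou~\cite[Section 4]{KBM12} weight each edge induced on a sample by the inverse sampling probabilities of its endpoints, in an experimental study of graph size estimation. They observe that rarely sampled endpoints inflate the variance. Our estimator for $p_H$ is a truncated form of their statistic. The stopping rule is a variant of standard sequential sampling~\cite{LNSS93,DKLR00}, and the variance expansion for additive queries is the usual one for $U$-statistics~\cite{Hoef48}. What we add is the use of one threshold for both estimators, the resulting identity, and the capped rounding. \smallskip

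\noindent
\emph{Other access models.} T\v{e}tek and Thorup~\cite{TT22} use pair and neighborhood queries to improve the dependence on $\eps$ when random edges are unavailable. Eden and Seshadhri~\cite{ES26} present the algorithm of~\cite{ERS19} without logarithmic losses. Fan and Shin~\cite{FS26} characterize edge counting from random edges and degrees alone; they too interleave estimators and return the first answer. Adar, Hotam, and Levi~\cite{AHL26} combine local queries with independent set queries. We know of no proof of the bounds in Section~\ref{sec:results}, even with logarithmic losses, other than that of BCS.

\subsection{A question for future work}

Our lower bounds, like those of BCS, are for constant accuracy. The other part of their question therefore remains open here.
\begin{question}
What is the optimal dependence on $\eps$ in Theorems~\ref{thm:stan} and~\ref{thm:adv}?
\end{question}

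\section{Preliminaries}

We write $\Pr$, $\Exp$, $\Var$ for probability, expectation, and variance. The only results used without proof are the inequalities of Markov and Chebyshev.
\begin{itemize}[noitemsep]
\item $A(x,y)$ is $1$ if $x$ and $y$ are adjacent, and $0$ otherwise. In particular $A(x,x)=0$.
\item The degree of an edge $e=(x,y)$ is $\deg(e):=\min(\deg(x),\deg(y))$.
\item $\pi$ is the distribution $\pi(v):=\deg(v)/2m$ on $V$. A random endpoint of $\RE()$ has this distribution.
\item We fix the constants $\delta:=10^{-3}$ and $B:=8/\delta$, which are not optimized.
\end{itemize}

\subsection{A subroutine for estimating means}

All our estimates come from one subroutine, which takes the following kind of input.

\begin{definition}\label{def:sampler}
Let $p\in(0,1]$ and $r\in\{1,2\}$. An \emph{order-$r$ sampler for $p$} takes an integer $s\ge2$ and returns a random number $Z_s$ with
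\[
\Exp[Z_s]=p\qquad\text{and}\qquad \Var[Z_s]\le B\,p\,\max(p,s^{-r}).
\]
Whenever $s\le4p^{-1/r}$, it must use $O(s)$ queries in expectation.
\end{definition}

\begin{fact}\label{fact:bounded}
If $X\in[0,1]$ has mean $p>0$ and can be drawn with $O(1)$ queries, then averaging $s$ independent copies of $X$ is an order-$1$ sampler for $p$.
\end{fact}
\begin{proof}
The variance of the average is at most $\Exp[X^2]/s\le p/s$.
\end{proof}

\begin{algorithm}[ht]
\caption{\textsc{EstMean}$(\eps)$, given an order-$r$ sampler for $p$}
\begin{algorithmic}[1]
\For{$s=2,4,8,\ldots$}
\State $\widehat p_s\gets$ the average of $k:=\lceil10B/(\delta\eps^2)\rceil$ independent copies of $Z_s$
\If{$\widehat p_s\ge s^{-r}$} \Return $\widehat p_s$
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:mean}
Let $\eps\le1/2$. With probability at least $1-\delta$, \textsc{EstMean}$(\eps)$ makes $O(\eps^{-2}p^{-1/r})$ queries and returns a $(1-\eps)^{-1}$-approximation to $p$.
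\end{lemma}
\begin{proof}
Let $s^\star$ be the first value of $s$ with $ps^r\ge2$, so that $s^\star\le4p^{-1/r}$. Imagine that all rounds $s\le s^\star$ are executed. Call a round \emph{bad} if $|\widehat p_s-p|>\eps\max(p,s^{-r})$. By Chebyshev's inequality, round $s$ is bad with probability at most
\[
\frac{Bp}{k\eps^2\max(p,s^{-r})}\le\frac{\delta}{10}\min(1,ps^r).
\]
For $s<s^\star$ the numbers $ps^r$ are below $2$ and at least double in each round, so their sum is below $4$. Thus some round is bad with probability at most $(4+1)\delta/10=\delta/2$. The rounds use $O(ks^\star)$ queries in expectation. By Markov's inequality, the query bound also fails with probability at most $\delta/2$.

Suppose that no round is bad. Then $\widehat p_{s^\star}\ge p/2\ge(s^\star)^{-r}$, so the algorithm stops at some $s\le s^\star$. In that round $s^{-r}\le\widehat p_s$, and so $|\widehat p_s-p|\le\eps\max(p,\widehat p_s)$. This is the claimed accuracy.
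\end{proof}

\section{Estimating the average degree}

The algorithm starts by drawing one uniform edge $e_0$ and setting $\Delta:=\deg(e_0)$. Define the light and heavy vertices by
\[
L:=\{v:\deg(v)\le\Delta\},\qquad H:=\{v:\deg(v)\ge\Delta\}.
\]
A vertex of degree exactly $\Delta$ is in both sets. Let $\lambda:=\pi(L)$, and let $\theta$ be the fraction of edges with both endpoints in $H$.

\begin{claim}\label{clm:threshold}
With probability at least $1-2\delta$, we have $\lambda\ge\delta/2$ and $\theta\ge\delta$.
\end{claim}
\begin{proof}
Sort the edges by increasing degree, breaking ties in a fixed way, and let $i$ be the position of $e_0$. The first $i$ edges each have an endpoint in $L$, so $\lambda\ge i/2m$. The last $m+1-i$ edges lie inside $H$, so $\theta\ge(m+1-i)/m$. Each of $i$ and $m+1-i$ is uniform on $\{1,\ldots,m\}$, and so is below $\delta m$ with probability at most $\delta$.
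\end{proof}

\noindent
For the rest of this section, fix a value of $\Delta$ for which both inequalities hold.

\subsection{Three estimators}

Give each vertex the weight $w(v):=\one[v\in H]\cdot\Delta/\deg(v)\in[0,1]$. It satisfies
\begin{equation}\label{eq:flat}
\pi(v)\,w(v)=\frac{\Delta}{2m}\cdot\one[v\in H].
\end{equation}

\begin{lemma}\label{lem:three}
In the standard model with $\RE$ queries, there are order-$1$ samplers for $\lambda$, for $\theta$, and for
\[
p_0:=\frac1d,\qquad p_L:=\frac{\lambda d}{\Delta},\qquad p_H:=\frac{\theta\Delta^2}{2m}=\frac{\theta\Delta^2}{nd}.
\]
Only the sampler for $p_L$ uses $\RV$, and only the sampler for $p_H$ uses $\PAIR$.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:bounded}, it suffices to write each quantity as the mean of a $[0,1]$-valued variable that costs $O(1)$ queries. Let $e$ be a uniform edge, let $u$ be a uniform vertex, and let $x,y\sim\pi$ be independent. For $\lambda$ and $\theta$, use $\one[x\in L]$ and $\one[\deg(e)\ge\Delta]$. For the others, use
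\begin{align*}
\Exp\left[\frac1{\deg(x)}\right]&=\frac{n}{2m}=p_0 &&\text{(the estimator of BT),}\\
\Exp\left[\frac{\deg(u)}{\Delta}\,\one[u\in L]\right]&=\frac{2m\lambda}{n\Delta}=p_L,\\
\Exp\big[w(x)w(y)A(x,y)\big]&=\left(\frac{\Delta}{2m}\right)^2\cdot2\theta m=p_H.
\end{align*}
The last line follows from~\eqref{eq:flat}, since $H$ contains $2\theta m$ ordered adjacent pairs.
\end{proof}

\noindent
In particular $p_L,p_H\in(0,1]$. Multiplying gives the identity behind all our upper bounds:
\begin{equation}\label{eq:key}
p_L^2\,p_H=\lambda^2\theta\cdot\frac dn=\Omega\left(\frac dn\right).
\end{equation}

\subsection{A faster sampler from additive queries}

This subsection is needed only for the advanced model.

\begin{lemma}\label{lem:add}
There is an order-$2$ sampler for $p_H$ that uses $\RE$, $\DEG$, and $\ADD$.
\end{lemma}
\begin{proof}
A \emph{draw} is a pair $(x,W)$ generated as follows. Sample $x\sim\pi$ and let $h:=\min(1,s\,w(x))$. If $h>0$, set $W:=h$ with probability $w(x)/h$. In all other cases set $W:=0$. Then
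\begin{equation}\label{eq:round}
\Exp[W\mid x]=w(x),\qquad W\le1,\qquad W\deg(x)\le s\Delta,\qquad \Pr[0<W<1]\le1/s,
\end{equation}
where the last bound holds because $w(x)/h=1/s$ when $0<h<1$. The sampler takes $s$ independent draws $(x_i,W_i)$ and returns
\[
Z_s:=\binom s2^{-1}\sum_{i<j}Y_{ij},\qquad\text{where}\quad Y_{ij}:=W_iW_jA(x_i,x_j)\in[0,1].
\]

\noindent
\emph{Mean and variance.} By~\eqref{eq:round}, $\Exp[Y_{ij}]=\Exp[w(x_i)w(x_j)A(x_i,x_j)]=p_H$. Hence $\Exp[Z_s]=p_H$ and $\Var[Y_{ij}]\le p_H$. Given the first two draws, \eqref{eq:flat} and~\eqref{eq:round} show that the conditional mean of $Y_{13}$ is
\[
W_1\sum_{v\in V}A(x_1,v)\,\pi(v)w(v)\;\le\;W_1\deg(x_1)\,\frac{\Delta}{2m}\;\le\;\frac{s\Delta^2}{2m}\;=\;\frac{s\,p_H}{\theta}.
\]
So $\Exp[Y_{12}Y_{13}]\le s\,p_H^2/\theta$. Each pair of indices meets $2(s-2)$ other pairs, and disjoint pairs give independent terms. Since $\theta\ge\delta$,
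\[
\Var[Z_s]\le\binom s2^{-1}\left(p_H+2(s-2)\,\frac{s\,p_H^2}{\theta}\right)\le\frac{4p_H}{s^2}+\frac{4p_H^2}{\theta}\le B\,p_H\max(p_H,s^{-2}).
\]

\noindent
\emph{Query complexity.} Let $S$ be the set of vertices drawn with weight $1$. For each vertex of $S$, call its first draw of weight $1$ \emph{ordinary}. Call every other draw of positive weight \emph{exceptional}. The terms $Y_{ij}$ between ordinary draws sum to $\ADD(S)$, which costs at most $s$. For each exceptional draw $i$, we find all the terms $Y_{ij}$ by pair queries, at cost $O(s)$. The remaining terms are zero.

It remains to show that $O(1)$ draws are exceptional in expectation when $s\le4p_H^{-1/2}$. An exceptional draw either has fractional weight or repeats an earlier draw of weight $1$. By~\eqref{eq:round}, the expected number of the first kind is at most $1$. For any fixed $v$, a draw equals $(v,1)$ with probability at most $\pi(v)w(v)\le\Delta/2m\le p_H/\theta$. So the expected number of the second kind is at most $\binom s2p_H/\theta\le8/\delta$.
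\end{proof}

\subsection{The full algorithm}

Put $r=1$ in the standard model and $r=2$ in the advanced model. In Algorithm~\ref{alg:main}, a hat denotes the output of \textsc{EstMean}$(\eps/4)$ on the corresponding sampler from Lemma~\ref{lem:three}. When $r=2$, the sampler for $p_H$ comes from Lemma~\ref{lem:add} instead.

\begin{algorithm}[ht]
\caption{\textsc{AvgDegree}$(\eps)$}\label{alg:main}
\begin{algorithmic}[1]
\State Draw a uniform edge $e_0$ and set $\Delta\gets\deg(e_0)$.
\State Interleave the following branches, granting each one unit of query cost in turn:
\Statex \qquad \emph{Harmonic:} compute $1/\widehat p_0$.
\Statex \qquad \emph{Light:} compute $\Delta\,\widehat p_L/\widehat\lambda$.
\Statex \qquad \emph{Heavy:} compute $\widehat\theta\,\Delta^2/(n\,\widehat p_H)$. \quad (A query $\ADD(S)$ takes $|S|$ turns.)
\State \Return the value of the first branch to finish.
\end{algorithmic}
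\end{algorithm}

\begin{theorem}\label{thm:upper}
With probability greater than $0.99$, \textsc{AvgDegree}$(\eps)$ returns a $(1+\eps)$-approximation to $d$ after $O\big(\eps^{-2}\min(d,(n/d)^{1/(r+2)})\big)$ queries.
\end{theorem}

\noindent
The minimum is at most $n^{1/(r+3)}$, so this proves part (a) of Theorems~\ref{thm:stan} and~\ref{thm:adv}.

\begin{proof}
Imagine that every branch runs to completion. With probability at least $1-7\delta>0.99$, the conclusion of Claim~\ref{clm:threshold} holds and all five calls to \textsc{EstMean} behave as in Lemma~\ref{lem:mean}. Assume this. \smallskip

\noindent
\emph{Correctness.} Without the hats, each of the three expressions equals $d$. Each contains at most two estimates, so it is off by a factor of at most $(1-\eps/4)^{-2}\le1+\eps$. \smallskip

\noindent
\emph{Query complexity.} Estimating $\lambda$ and $\theta$ costs $O(\eps^{-2})$. The three branches therefore cost $O(\eps^{-2})$ times $d$, $p_L^{-1}$, and $p_H^{-1/r}$, respectively. The algorithm costs at most a constant times the cheapest branch. By~\eqref{eq:key},
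\[
\min\big(p_L^{-1},\,p_H^{-1/r}\big)^{r+2}\le p_L^{-2}\,p_H^{-1}=O(n/d).\qedhere
\]
\end{proof}

\subsection{When $n$ is unknown, or vertices cannot be sampled}

Deleting one branch recovers Theorems 1.3(a) and 1.6(a) of~\cite{BCS25}.

\begin{corollary}\label{cor:restricted}
A $(1+\eps)$-approximation to $d$ can be computed with $O(\eps^{-2}\min(d,\sqrt{n/d}))$ queries in each of these settings: (i) $n$ is unknown, and the queries are $\RV$, $\RE$, $\DEG$; (ii) $n$ is known, and the queries are $\RE$, $\DEG$, $\ADD$.
\end{corollary}
\begin{proof}
For (i), delete the heavy branch, the only one that uses $n$ or adjacency. Since $p_H\le1$, identity~\eqref{eq:key} gives $p_L^{-1}=O(\sqrt{n/d})$. For (ii), delete the light branch. Since $p_L\le1$, it gives $p_H^{-1/2}=O(\sqrt{n/d})$.
\end{proof}

\section{Lower bounds}

Here $r=1$ denotes the standard model with $\RE$ queries, and $r=2$ denotes the model that also allows $\ADD$ and $\FN$. Hidden constants may depend on the approximation factor $c$.

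\begin{theorem}\label{thm:lower}
For every $c\ge1$ there are $C,\eta>0$ with the following property. Let $n$ and $D$ be given, put $Q:=(n/D)^{1/(r+2)}$, and assume $\min(D,Q)\ge C$. Suppose that on every $n$-vertex graph with $d\in[D,CD]$ and no isolated vertices, an algorithm returns a $c$-approximation to $d$ within $q$ queries with probability at least $2/3$. Then $q>\eta\min(D,Q)$.
\end{theorem}

\noindent
This proves part (b) of Theorems~\ref{thm:stan} and~\ref{thm:adv}, since those bounds are only $\Omega(1)$ when $\min(D,Q)<C$. The worst case is $D=Q=n^{1/(r+3)}$.

\begin{proof}
\emph{The instances.} Set $b:=2\lceil DQ\rceil$, $K:=\lceil Q^r\rceil$, and $\gamma:=\lceil3c^2\rceil$. For $k\in\{K,\gamma K\}$, let $G_k$ consist of $k$ disjoint $b$-cliques and a perfect matching on the other $n-kb$ vertices. If $n$ is odd, three of those vertices form a triangle instead. Since $n=DQ^{r+2}$, we have $kb=\Theta(n/Q)$. For large $C$, the matching thus covers at least $n/2$ vertices.

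Let $d_0:=Kb(b-1)/n$, which lies in $[2D,32D]$. The average degree of $G_K$ is in $[d_0,2d_0]$, and that of $G_{\gamma K}$ is in $[\gamma d_0,2\gamma d_0]$. Both are in $[D,CD]$ for large $C$. Their ratio is at least $\gamma/2>c^2$, so no output is a $c$-approximation for both graphs.

Name the vertices of $G_k$ by a uniformly random permutation. Each newly seen vertex then has a uniformly random unused name. Suppose for a contradiction that $q\le\eta\min(D,Q)$, and stop the algorithm before it exceeds $q$ queries. \smallskip

\noindent
\emph{An ideal oracle.} Consider the following oracle, which does not depend on $k$. On $\RV$, it creates a new single-edge component and returns an endpoint. On $\RE$, it creates a new $b$-clique and returns one of its edges. It answers all other queries truthfully in the disjoint union of the components created so far. Newly seen vertices receive random unused names.

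We couple a run on this oracle with a run on $G_k$. Map each created component, by a uniformly random isomorphism, onto a uniformly random component of $G_k$ of the same size. Make these choices independently of each other and of the ideal run, and call the combined map $\varphi$. Under $\varphi$, the ideal answer to $\RV$ becomes a uniform vertex of the matching, and the answer to $\RE$ becomes a uniform edge of the $b$-cliques. The answer to $\RN$ becomes a uniform neighbor, and degrees are preserved. So the two runs can be given identical answers until one of the following events occurs:
\begin{enumerate}[label=(\roman*),noitemsep]
\item a real $\RV$ falls outside the matching, or a real $\RE$ falls outside the $b$-cliques;
\item $\varphi$ identifies two vertices seen in the ideal run, or changes the answer to one of its $\PAIR$, $\ADD$, or $\FN$ queries.
\end{enumerate}
Only $O(n/Q)$ vertices lie outside the matching. At most $n$ of the $m\ge nD$ edges lie outside the $b$-cliques. Hence (i) has probability $O(q/Q+q/D)=O(\eta)$. To bound (ii), fix the ideal run and use the randomness of $\varphi$.
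\begin{itemize}[itemsep=2pt]
\item Let $r=2$. At most $q$ components are created. Two of them have the same image with probability $O(q^2/k+q^2/n)=O(q^2/Q^2)$. Otherwise $\varphi$ is an isomorphism onto a union of components of $G_k$, and (ii) does not occur.
\item Let $r=1$. At most $2q$ vertices are seen, and at most $q$ pairs are queried. Within a created component, $\varphi$ is an isomorphism. Two vertices from different created components have equal images with probability $O(1/(kb)+1/n)=O(1/Q^2)$, and adjacent images with probability $O(1/k+1/n)=O(1/Q)$. So (ii) has probability $O(q^2/Q^2+q/Q)$.
\end{itemize}
For small $\eta$, the two runs therefore differ with probability less than $1/6$. It follows that the ideal run outputs a $c$-approximation for $G_K$ with probability greater than $1/2$, and likewise for $G_{\gamma K}$. These two events are disjoint, which is a contradiction.
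\end{proof}

\end{document}
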